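\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\Ca}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rp}{rp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{Optimal lifts of points and exponential sums over Galois rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant, over all algebraic lifts of points, in the bound for exponential sums on a curve over a Galois ring of characteristic $p^l$. For a large pole divisor with multiplicities prime to $p$, it is $p^{l-1}$ times Weil's constant, plus an integer which does not depend on the lift of the curve and which vanishes as soon as there are two closed points at infinity. This sharpens a theorem of Blache.
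\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a curve of genus $g$ over a field $k$ with $q$ elements and characteristic $p$. Let $S=P_1+\dots+P_r$ be a reduced divisor, and set $\chi=2g-2+\deg S$. By Weil's theorem, the additive character sum of a nondegenerate function with poles bounded by $N=\sum n_iP_i$ has modulus at most $(\chi+\deg N)q^{1/2}$.

Coding theory asks for similar estimates over the Galois ring $R=W_l(k)$. Put $Q=p^{l-1}$. For a nondegenerate polynomial of degree $n$, summed over the Teichm\"uller representatives in $R$, Kumar, Helleseth and Calderbank \cite{khc} obtained the bound $(Qn-1)q^{1/2}$. Li \cite{li} treated rational functions, and Voloch and Walker \cite{vw1,vw2} treated elliptic curves and certain plane curves.

For an arbitrary smooth projective curve $C$ over $R$ with reduction $X$, one must first choose lifts of the points of $X\setminus S$. Blache \cite{bl} does this with a section of the Greenberg transform over $X\setminus S$. For $g\geq1$ and a function with poles bounded by a lift of $N$, the coefficient of $q^{1/2}$ in his main result \cite[theorem 5.1]{bl} is at least
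\begin{equation}\label{old}
Q(\chi+\deg N)+\chi+Q\Bigl\lceil\frac{2g-1}{p}\Bigr\rceil ,
\end{equation}
with equality in his corollaries 5.2 and 5.3. We know of no better bound for general curves. Our aim is to find the best possible coefficient.

\medskip

We allow the section to have poles at finitely many points of $X\setminus S$, and we ask for a bound valid over all unramified extensions of $R$. We show (theorem 6.2) that if the $n_i$ are prime to $p$ and $\deg N$ exceeds an explicit linear function of $g$ and $\deg S$, then the smallest coefficient that such a section can give is exactly
\begin{equation}\label{new}
Q(\chi+\deg N)+\eps .
\end{equation}
The integer $\eps\geq0$ depends only on $l$ and on the curve $X\setminus S$ over $k$. It has the following properties (theorem 2.1).
\begin{itemize}
\item We have $\eps=0$ if $r\geq2$, or if $p$ divides the class number of $X$.
\item If $g\geq1$ and there is a rational point to sum over, then $\eps\leq\min(Q-1,\chi)$.
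\item After a finite extension of $k$ we have $\eps=0$, with exactly two exceptions, where $\eps=Q-1$. One is the affine line, where we recover the constant of \cite{khc}. The other is a once punctured curve of $2$-rank zero, when $p^l=4$.
\end{itemize}
For $p$ odd and $p^l\neq9$, each of these estimates is achieved by a single section, for all functions and with no condition on $N$ (theorem 6.3). For $p^l=4$ this is false (example 6.6). The section of theorem 6.3 omits at most $\chi+1$ points. Lifting them arbitrarily changes the sum by at most $\chi+1$, which is less than what is gained over \eqref{old}. The poles cannot be avoided (example 6.5), but we also improve \cite[theorem 5.1]{bl} for sections without poles (theorem 6.4). Optimality always refers to algebraic sections: we claim nothing about arbitrary set-theoretic lifts over one fixed ring.

\medskip

Here is the idea. A section determines a right inverse $h$ of the $(l-1)$-th power of the Cartier operator. For a general function $f$, the degree of the $L$-function is at least the number of zeros of the differential $h(d\bar f)$. This number is $Q(\chi+\deg N)$ plus the number of zeros of $h$ outside $S$. Now suppose that $u$ is a unit on $C\setminus S$ with $d\bar u\neq0$, and lift each point so that $u$ takes a Teichm\"uller value. Then $h$ fixes $d\bar u/\bar u$, so it has poles, but no zeros, outside $S$. The main work is to find such an $h$ in general, and to realize it on the given curve $C$ by a section which is no more ramified than $h$ predicts.

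Several ingredients have appeared before. That a lifting of Frobenius splits the Cartier operator is classical (cf. \cite{di}). Finotti \cite{fin} gives derivative formulas which amount to computing $h$ for the elliptic Teichm\"uller lift, and he bounds the degrees of lifts on hyperelliptic curves from both sides. Buium \cite{bu} constructs Frobenius lifts on affine elliptic curves with a prescribed action on the invariant differential. Frobenius lifts with poles occur in Mochizuki's theory \cite{mo}, and Cartier eigenforms twisted by a line bundle of order two occur in \cite{ho}. Building a section one Witt component at a time by Riemann--Roch is the method of \cite{bl}.

\medskip

Section 1 attaches a splitting of the Cartier operator to a lift of points, and section 2 constructs splittings with few zeros. In section 3 we go back from splittings to lifts. Section 4 recalls what we need from Artin--Schreier--Witt theory. In section 5 we estimate reduced pole orders from above and below. The bounds are stated and proved in section 6.

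\bigskip
\centerline{\sc Notations}
\medskip

We fix $l\geq2$ and set $e=l-1$, so that $Q=p^e$. Let $k_m$ be the extension of degree $m$ of $k$, and $R_m=W_l(k_m)$. We write $F$, $V$ and $[y]=(y,0,\dots,0)$ for the Frobenius, the Verschiebung and the Teichm\"uller map of Witt vectors of length $l$, and $\wp=F-\mathrm{Id}$.

The curve $C$ is smooth and projective over $R$, and $X=C\otimes k$ is geometrically connected, with function field $K$. Let $\KK$ be the local ring of $C$ at its generic point; a bar denotes the reduction $\KK\to K$. The $P_i$ are $r\geq1$ distinct closed points, $U=C\setminus S$ and $U_k=X\setminus S$.

For each closed point $x$, with valuation $v_x$ and local ring $\OO_x\subset K$, fix $t_x\in\OO_{C,x}$ lifting a uniformizer. Put $\tau_x=\bar t_x$ if $x\in S$, and $\tau_x=1$ otherwise. Then $\omega_x=d\bar t_x/\tau_x$ generates $\Omega_X(S)$ at $x$. Let $\Pi_i$ be the Cartier divisor supported at $P_i$ with equation $t_{P_i}$. For $N=\sum n_iP_i\geq0$ we set
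$$\Gamma_m(N)=\Gamma\bigl(C,\OO_C(\textstyle\sum n_i\Pi_i)\bigr)\otimes_RR_m .$$
A function $f\in\Gamma_m(N)$ is \emph{nondegenerate} if $\bar f$ is not of the form $y^p-y+\alpha$ with $y\in Kk_m$, $\alpha\in k_m$.

For $\omega\in\Omega_K$ put $\ell_x(\omega)=\max(0,-1-v_x(\omega))$. The Cartier operator $\Ca$ is additive, its kernel consists of the exact forms, and
$$\Ca(y^p\omega)=y\,\Ca\omega,\quad \Ca\frac{dy}{y}=\frac{dy}{y},\quad(\Res_x\Ca\omega)^p=\Res_x\omega,\quad \ell_x(\Ca\omega)\leq\frac{\ell_x(\omega)}{p}.$$

For a real $\lambda\geq0$ let
$$M_x(\lambda)=\{a\in W_l(K):\ v_x(a_j)\geq-p^j\lambda\ \text{ for }0\leq j\leq e\},$$
and let $M_x^+(\lambda)=VM_x(p\lambda)$ be the subset where $a_0=0$. By the homogeneity of the Witt polynomials and the identity $Va\cdot Vb=pV(ab)$, these are additive groups, and
\begin{equation}\label{mult}
M_x(\lambda)M_x(\mu)\subset M_x(\lambda+\mu),\qquad M_x^+(\lambda)M_x^+(\mu)\subset pM_x^+(\lambda+\mu).
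\end{equation}

\section{Teichm\"uller subsets and splittings}

\begin{definition}
A \emph{lift} is a morphism of $R$-algebras $s:\KK\to W_l(K)$ with $s(f)_0=\bar f$ for all $f$. It is \emph{regular} at $x$ if $s(\OO_{C,x})\subset W_l(\OO_x)$. We denote by $U_s\subset U_k$ the locus where it is regular.
\end{definition}

\begin{lemma}\label{etale}
Let $t\in\OO_{C,x}$ be such that $d\bar t$ does not vanish at $x$.

i) The map $s\mapsto s(t)$ is a bijection from lifts to vectors with first component $\bar t$. Two lifts agree modulo $V^jW_l(K)$ if their values at $t$ do.

ii) Let $A$ be a subring of $W_l(K)$ containing $W_l(\OO_x)$, whose elements have first component in $\OO_x$. If $s(t)\in A$, then $s(\OO_{C,x})\subset A$.
\end{lemma}

\begin{proof}
The rings $\OO_{C,x}$ and $\KK$ are formally \'etale over $R[t]$, and the surjections $W_j(K)\to K$ and $A\to\OO_x$ have nilpotent kernels. Both assertions follow from the existence and uniqueness of liftings along these surjections.
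\end{proof}

A fixed $t$ satisfies the hypothesis at almost all $x$, so $U_s$ is open and dense. Thus lifts are the same as sections of the Greenberg transform over dense open subsets; those used in \cite{bl} have $U_s=U_k$. A point $y\in U_s(k_m)$ lifts to the point $f\mapsto s(f)(y)$ of $U(R_m)$. These points form the \emph{Teichm\"uller subset} $\T_{s,m}$. With $\psi_m=\exp(2\pi i\Tr_{R_m/(\mathbb Z/p^l)}(\cdot)/p^l)$, the sums we study are
$$\Sigma_m(s,f)=\sum_{\Pi\in\T_{s,m}}\psi_m(f(\Pi))=\sum_{y\in U_s(k_m)}\psi_m(s(f)(y)).$$

We shall use Serre's map \cite{se}
$$D:W_l(K)\to\Omega_K,\qquad Da=\sum_{i=0}^ea_i^{p^{e-i}-1}da_i .$$
It is additive, and $D(ab)=a_0^QDb+b_0^QDa$. The rules for $\Ca$ give
\begin{equation}\label{CD}
\Ca^{e-j}Da=\sum_{i=0}^ja_i^{p^{j-i}-1}da_i\qquad(0\leq j\leq e).
\end{equation}

\begin{definition}
A \emph{splitting} of $\Ca^e$ is an additive map $h:\Omega_K\to\Omega_K$ with $h(y\omega)=y^Qh(\omega)$ and $\Ca^eh=\mathrm{Id}$. Its divisor is given by $\ord_xh=v_x(h\omega)-Qv_x(\omega)$ for any $\omega\neq0$, and has degree $(1-Q)(2g-2)$. We set
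$$z(h)=\sum_{x\notin S}\max(0,\ord_xh)\deg x,\qquad \eps=\min_hz(h).$$
\end{definition}

If $s$ is a lift, $D\circ s$ kills $p\KK$. It is a derivation from $K$ to $\Omega_K$, where $K$ acts through $Q$-th powers. Hence
$$Ds(f)=h_s(d\bar f)$$
for a unique $Q$-linear map $h_s$, which is a splitting by \eqref{CD} with $j=0$.

For a family $c=(c_x)$ of nonnegative numbers, almost all zero, put
$$\kappa(c)=\sum_xc_x\deg x+\sum_{x\notin S,\ c_x>0}\deg x .$$

\begin{lemma}\label{count}
Let $h$ be a splitting and $c_x=\ell_x(h\omega_x)$. Then $v_x(h\omega_x)=-1-c_x$ for $x\in S$, and $\kappa(c)=(Q-1)\chi+z(h)$.
\end{lemma}

\begin{proof}
For $x\in S$ the form $h\omega_x$ has residue $1$. This gives the first assertion, and $\ord_xh=Q-1-c_x$. For $x\notin S$ it has residue $0$, so either $\ord_xh\geq0$ and $c_x=0$, or $\ord_xh=-1-c_x$ and $c_x>0$. Summing, we get $(1-Q)(2g-2)=(Q-1)\deg S-\kappa(c)+z(h)$.
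\end{proof}

\section{Splittings with few zeros}

We single out two kinds of splittings.

We say that $h$ is \emph{of type I} if it is the $e$-th iterate of a splitting $h_1$ of $\Ca$ whose divisor has the form $(p-1)(S-Z)$. Then $\deg Z=\chi$ and $\dv h_1^j=(p^j-1)(S-Z)$.

We say that $h$ is \emph{of type II} if $\dv h\geq(Q-1)S-QZ$ for an effective divisor $Z$ of degree $\chi$. The difference of the two sides has degree $\chi$, so $z(h)\leq\chi$.

We write $Z^+$ for the positive part of $Z$.

\begin{theorem}\label{eps}
i) If $r\geq2$, or if $p$ divides the class number of $X$, then $\eps=0$.

ii) If $U_k(k)\neq\emptyset$, then $\eps\leq Q-1$.

iii) If $U_k(k)\neq\emptyset$ and $\chi\geq0$, then $\eps\leq\chi$.

iv) Suppose that $\deg S=1$, and that either $g=0$, or $Q=2$ and $X$ has $2$-rank zero. Then $\eps\geq Q-1$ over every finite extension of $k$. In all other cases $\eps=0$ over some finite extension of $k$.

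The upper bounds in i), ii), and in iv) for odd $p$, come from splittings of type I with $\deg Z^+\leq\chi+1$. The bound in iii) comes from a splitting of type II.
\end{theorem}

\begin{proof}
i) The units on $U_k$ modulo constants form a free group of rank $r-1$. If $r\geq2$, let $u$ belong to a basis. If $p$ divides the class number, take $u$ with $\dv u=pE$ and $E$ not principal. In both cases $u\notin K^p$, and $\omega=du/u$ is a nonzero section of $\Omega_X(S)$. The map $h_1(y\omega)=y^p\omega$ splits $\Ca$. Its $e$-th iterate is of type I with $Z=\dv\omega+S\geq0$, so it has no zero on $U_k$.

\smallskip
ii) Let $x_0\in U_k(k)$, and choose $\omega$ as in i) for $S+x_0$. Now $Z=\dv\omega+S\geq-x_0$, so $z(h)\leq Q-1$.

\smallskip
iii) Suppose that $E$ is a divisor of degree $0$ disjoint from $S$, and that $\eta\in H^0(\Omega_X(S+QE))$ has a nonzero residue at a point of $S$. Then $\xi=\Ca^e\eta$ is a nonzero section of $\Omega_X(S+E)$. The splitting $h(y\xi)=y^Q\eta$ is of type II, with $Z=\dv\xi+S+E$.

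If $\deg S\geq2$, Riemann--Roch provides such an $\eta$ with $E=0$. If $\deg S=1$, then $g\geq1$, and we take $E$ in the nontrivial class of $x_0-P_1$. If $QE$ is not principal, then $h^0(\Omega_X(S+QE))=g$ and $h^0(\Omega_X(QE))=g-1$, so $\eta$ exists. If $QE$ is principal, then i) applies, and the splitting found there is also of type II.

\smallskip
iv) If $g=0$ and $\deg S=1$, then $\chi=-1$, and lemma \ref{count} gives $z(h)\geq Q-1$.

Suppose $Q=2$. A splitting $h$ then fixes a unique nonzero form $\omega$: if $h\xi=y\xi$, this is $\omega=\xi/y$. We have $\Ca\omega=\omega$, so the poles of $\omega$ are simple, and $\dv h=-\dv\omega$. If $\deg S=1$ and $z(h)=0$, the residue theorem shows that $\omega$ is holomorphic. This is impossible in $2$-rank zero.

For the last assertion we may work over $\bar k$. By i), applied over a finite extension, only the case $\deg S=1$, $g\geq1$, $Q>2$ remains. Put $e'=1$ if $p$ is odd, $e'=e$ if $p=2$, and $Q'=p^{e'}$. Since $Q'-1>1$ is prime to $p$, there is a nonprincipal divisor $E$, disjoint from $S$, with $(Q'-1)E=\dv u$. The operator
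$$\Phi(\xi)=\Ca^{e'}(\xi/u)$$
is a $1/Q'$-linear endomorphism of $H^0(\Omega_X(S+E))$. As in iii), this space contains a form with nonzero residue at $P_1$. This property is preserved by $\Phi$, so $\Phi$ is not nilpotent. It is therefore bijective on a nonzero subspace, and by Lang's theorem it fixes some $\xi\neq0$.

The map $h'(y\xi)=y^{Q'}\xi/u$ splits $\Ca^{e'}$. Its divisor is $(Q'-1)(S-Z)$, with $Z=\dv\xi+S+E\geq0$. We take for $h$ the $e$-th iterate of $h'$ if $p$ is odd, and $h'$ itself if $p=2$.
\end{proof}

\section{Lifts with prescribed poles}

Attach to each closed point $x$ three real numbers with $c_x\geq pc'_x\geq0$ and $\gamma_x\geq0$, all zero for almost every $x$. Put
$$\mu_x=\frac{pc'_x}{Q},\qquad\rho_x=\frac{p(c_x-c'_x)}{Q}+\gamma_x,$$
so that $\rho_x\geq\mu_x$, and define
$$A_x=\{V^e[y]:v_x(y)\geq-c_x\}+\sum_{\delta\geq0}p^\delta\bigl(M_x(\delta\rho_x)+M_x^+(\mu_x+\delta\rho_x)\bigr).$$

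\begin{lemma}
The set $A_x$ is a ring satisfying the hypotheses of lemma \ref{etale} ii). It equals $W_l(\OO_x)$ if $c_x=\gamma_x=0$.
\end{lemma}

\begin{proof}
Only stability under products needs proof. The first summand is stable under multiplication by $a\in A_x$, since $aV^e[y]=V^e[a_0^Qy]$ and $a_0\in\OO_x$. By \eqref{mult}, the product of two terms $M^+$ with indices $\delta,\delta'$ lies in $p^{\delta+\delta'+1}M_x^+(2\mu_x+(\delta+\delta')\rho_x)$. This is contained in the term of index $\delta+\delta'+1$, because $\mu_x\leq\rho_x$. The other products lie in the term of index $\delta+\delta'$.
\end{proof}

We call a lift \emph{adapted} at $x$ if $s(t_x)\in[\tau_x]A_x$. Every lift is adapted at almost all points. If $s$ is adapted at $x\in S$, then $s(t_x)/[\bar t_x]$ has first component $1$, so it is a unit of $A_x$. By lemma \ref{etale}, an adapted lift therefore satisfies
\begin{equation}\label{adapt}
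s(\OO_{C,x})\subset A_x,\qquad\text{and}\qquad s(t_x^{-n}\OO_{C,x})\subset[\bar t_x]^{-n}A_x\ \text{ if }x\in S.
\end{equation}

\begin{proposition}\label{glue}
Let $h$ be a splitting such that $\ell_x(h\omega_x)\leq c_x$ and $\ell_x(\Ca h\omega_x)\leq c'_x$ for all $x$. Put $\Delta=\sum\lfloor\rho_x\rfloor x$. If
$$\deg\Delta\geq\chi+\max(0,2g-1),$$
there is a lift $s$ with $h_s=h$ which is adapted at every point.
\end{proposition}

\begin{proof}
\emph{Local solutions.} Fix $x$, and put $\omega=h\omega_x-\tau_x^{-Q}\bar t_x^{\,Q-1}d\bar t_x$. Set $\nu_e=c_x$, and $\nu_j=p^j\mu_x$ for $j<e$. Then $\nu_{j+1}\geq p\nu_j$, $\Ca^e\omega=0$, and $\ell_x(\Ca^{e-j}\omega)\leq\nu_j$.

Starting from $b_0=0$, we construct $b_j\in K$ such that
$$v_x(b_j)\geq-\nu_j,\qquad\Ca^{e-j}\omega=\sum_{i\leq j}b_i^{p^{j-i}-1}db_i .$$
Given $b_0,\dots,b_{j-1}$, the form $\Ca^{e-j}\omega-\sum_{i<j}b_i^{p^{j-i}-1}db_i$ is killed by $\Ca$ and has $\ell_x\leq\nu_j$. Write it as $db_j$. Subtracting $p$-th powers from $b_j$, we may assume that $v_x(b_j)$ is nonnegative or prime to $p$, and then $v_x(b_j)\geq-\nu_j$.

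The vector $b=(b_0,\dots,b_e)$ lies in $A_x$, and $Db=\omega$. Hence the lift $s_x$ defined by $s_x(t_x)=[\bar t_x]+[\tau_x]b$ is adapted at $x$ and has splitting $h$.

\smallskip
\emph{Differences.} Let two lifts $s,s'$ agree modulo $V^j$, where $1\leq j\leq e$. The $j$-th component of $s'(f)-s(f)$ is a derivation in $\bar f$, for the action of $K$ through $p^j$-th powers. So it equals $\theta(d\bar f)$ for a $p^j$-linear map $\theta:\Omega_K\to K$, which we call the difference. We view $\theta$ as a rational section of $\Omega_X(S)^{-p^j}$, of order $v_x(\theta(\omega_x))$ at $x$. Differences add, and the difference is zero exactly when the lifts agree modulo $V^{j+1}$. Conversely, given $s$, $\theta$ and $x$, the formula
\begin{equation}\label{modif}
s'(t_x)=s(t_x)+[\tau_x]V^j[\theta(\omega_x)]
\end{equation}
defines a lift with difference $\theta$.

If $h_s=h_{s'}$, then \eqref{CD} shows that the values of $\theta$ have zero differential. Thus $\theta=\zeta^p$, with $\zeta$ a rational section of $\Omega_X(S)^{-p^{j-1}}$. Conversely, if $\theta=\zeta^p$, then $V^j[\theta(\omega_x)]=pV^{j-1}[\zeta(\omega_x)]$ is a multiple of $p$, so \eqref{modif} does not change the splitting.

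Now put $\mathcal M=\Omega_X(S)^{-1}(\Delta)$. If $\zeta$ is regular at $x$ as a section of $\mathcal M^{p^{j-1}}$, then $pV^{j-1}[\zeta(\omega_x)]\in pM_x(\rho_x)\subset A_x$. In that case \eqref{modif} also preserves adaptedness at $x$.

\smallskip
\emph{Gluing.} We show by induction on $j$ that there are lifts $s$ and $(s_x)_x$, all with splitting $h$, such that $s_x$ is adapted at $x$ and agrees with $s$ modulo $V^j$. For $j=1$, take the local solutions, and let $s$ be any one of them.

Assume the assertion for some $j\leq e$. We may take $s_x=s$ for almost all $x$. Let $\zeta_x^p$ be the difference from $s$ to $s_x$. Since $\deg\mathcal M\geq\max(0,2g-1)$, we have $H^1(X,\mathcal M^{p^{j-1}})=0$. So there is a rational section $\zeta$ of $\mathcal M^{p^{j-1}}$ such that $\zeta-\zeta_x$ is regular at $x$ for every $x$. Using \eqref{modif}, modify $s$ by $\zeta^p$, and each $s_x$ by $(\zeta-\zeta_x)^p$. This gives the assertion for $j+1$.

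For $j=l$ we get $s=s_x$ for all $x$.
\end{proof}

If the splitting is not prescribed, the same argument gives lifts without poles on $U_k$.

\begin{proposition}\label{glue2}
Let $E=\sum u_iP_i$ be effective, of degree at least $p\chi+\max(0,2g-1)$. Take $c_{P_i}=pc'_{P_i}=Qu_i/p$, and all other parameters zero. Then some lift is adapted at every point.
\end{proposition}

\begin{proof}
Start from $s_x(t_x)=[\bar t_x]$, and put $\mathcal M=\Omega_X(S)^{-p}(E)$. A difference $\theta$ at level $j$ is a rational section of $\mathcal M^{p^{j-1}}$. If it is regular at $x$, then $V^j[\theta(\omega_x)]\in M_x^+(\mu_x)$, because $\mu_{P_i}=u_i/p$. Since $H^1(X,\mathcal M^{p^{j-1}})=0$, the gluing step applies with $\theta$ in place of $\zeta$.
\end{proof}

\section{Exponential sums}

We recall some standard facts (cf. \cite{br}, \cite[section 3]{bl}, \cite{kw}). For $a\in W_l(K)$, the \emph{reduced pole order} $\rp_x(a)$ is the Swan conductor at $x$ of the Artin--Schreier--Witt character of $a$. We normalize it to be $0$ where the character is unramified. It depends only on $a$ modulo $\wp W_l(K)$, it is unchanged by constant field extensions, and $\rp_x(a+b)\leq\max(\rp_x(a),\rp_x(b))$.

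On $M_x(\lambda)$ it is at most $Q\lambda$. Since $p^ja=F^jV^ja\equiv V^ja$ modulo $\wp W_l(K)$, we get
\begin{equation}\label{fil}
\rp_x(p^ja)\leq Q\lambda/p^j\qquad\text{for }a\in M_x(\lambda).
\end{equation}
If $x$ is rational and the $b_i\in R$ are almost all zero, but not all zero, then \cite[proposition 3.3]{kw}
\begin{equation}\label{kw}
\rp_x\Bigl(\sum_{i\geq1,\ p\nmid i}b_i[\bar t_x]^{-i}\Bigr)=\max_{b_i\neq0}\ i\,p^{e-v_p(b_i)}.
\end{equation}

Suppose that $a_0$ is nondegenerate. By Weil's theorem, the $L$-function of the character is a polynomial of degree
$$d(a)=2g-2+\sum_{\rp_x(a)>0}(\rp_x(a)+1)\deg x,$$
and its reciprocal roots have modulus $q^{1/2}$. Let $Y\subset X$ be a dense open set on which the components of $a$ are regular. Leaving out an unramified point $x$ changes the associated sums by at most $\deg x$. Hence
\begin{equation}\label{weil}
\Bigl|\sum_{y\in Y(k_m)}\psi_m(a(y))\Bigr|\leq\Bigl(2g-2+\sum_{x\notin Y}(\rp_x(a)+1)\deg x\Bigr)q^{m/2}.
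\end{equation}
Simultaneous approximation of the arguments of the roots gives
\begin{equation}\label{limsup}
\limsup_{m\to\infty}\ q^{-m/2}\Bigl|\sum_{y\in Y(k_m)}\psi_m(a(y))\Bigr|=d(a).
\end{equation}

\section{Estimation of conductors}

\subsection{Upper estimates}

\begin{proposition}\label{upper}
If $n\geq0$ and $a\in p^j[\bar t_x]^{-n}A_x$, then
$$\rp_x(a)\leq p^{-j}\Bigl(c_x+Q\max\Bigl(n,\frac{n+\gamma_x}{p}\Bigr)\Bigr).$$
\end{proposition}

\begin{proof}
We drop the index $x$. Since $\mu\leq c/Q$ and $\mu+\rho=pc/Q+\gamma$, we have
$$[\bar t\,]^{-n}A\subset M(n+c/Q)+\sum_{\delta\geq1}p^\delta M\bigl(n+\delta(pc/Q+\gamma)\bigr).$$
By \eqref{fil}, the first term contributes at most $p^{-j}(Qn+c)$. The term of index $\delta$ contributes at most $p^{-j-\delta}(Qn+\delta(pc+Q\gamma))$. We conclude using $\delta\leq p^{\delta-1}$.
\end{proof}

\subsection{Lower estimates}

Reduction modulo $\wp$ can lower the pole order of a vector. For a general multiple, it cannot go below the order detected by $D$.

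\begin{lemma}\label{generic}
Let $x$ be a rational point and $a\in W_l(K)$. For all but finitely many $\beta\in\bar k$ we have $\rp_x([\beta]a)\geq\ell_x(Da)$, and also $\rp_x([\beta]a)>0$ if $a\notin W_l(\OO_x)$.
\end{lemma}

\begin{proof}
Write $t=\bar t_x$. Removing polar parts one component at a time, we get
$$a=a'+\sum_{j=0}^e\sum_{i\geq1}V^j[\alpha_{j,i}t^{-i}],\qquad a'\in W_l(\OO_x),\quad\alpha_{j,i}\in k,$$
with finitely many nonzero terms. We may assume that some $\alpha_{j,i}$ is nonzero. Modulo the image of $\wp$,
$$[\beta](a-a')\equiv\sum_{p\nmid i}b_i[t]^{-i},\qquad b_i=\sum_{j,u\geq0}p^j\bigl[(\beta^{p^j}\alpha_{j,ip^u})^{1/p^u}\bigr].$$
For each $i$ that occurs, let $j(i)$ be the least $j$ for which some $\alpha_{j,ip^u}$ is nonzero. The reduction of $b_i/p^{j(i)}$ is a nonzero polynomial in a $p$-power root of $\beta$. So for almost all $\beta$, formula \eqref{kw} gives $\rp_x([\beta]a)=\max_iip^{e-j(i)}>0$.

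On the other hand, $DV^j[\alpha_{j,i}t^{-i}]$ is zero unless $p\nmid i$ and $\alpha_{j,i}\neq0$. In that case it has $\ell_x=ip^{e-j}\leq ip^{e-j(i)}$.
\end{proof}

\begin{proposition}\label{lower}
Let $N=\sum n_iP_i$, with all $n_i$ positive and prime to $p$, and $\deg N\geq2g+1$. For every lift $s$ there are an integer $m$ and a nondegenerate $f\in\Gamma_m(N)$ such that
$$d(s(f))\geq Q(\chi+\deg N)+z(h_s).$$
\end{proposition}

\begin{proof}
We extend $k$ freely, so that all points outside $U_s$ are rational. By Riemann--Roch, a general $\bar f\in H^0(X,\OO_X(N))$ has polar divisor $N$, and $d\bar f$ vanishes at no point of $U_k\setminus U_s$. Since $H^1(X,\OO_X(N))=0$, it is the reduction of some $f\in\Gamma_m(N)$. It is nondegenerate because $p\nmid n_1$.

Put $c_x=\ell_x(h_s\omega_x)$, and consider $Ds(f)=h_s(d\bar f)$. At $x\in U_k\setminus U_s$ this form has $\ell_x=c_x$, and these points include all $x\notin S$ with $c_x>0$. At $P_i$ the function $d\bar f/\omega_{P_i}$ has a pole of order exactly $n_i$. By lemma \ref{count}, the form has $\ell_{P_i}=Qn_i+c_{P_i}$. Lemma \ref{generic} now gives
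$$d(s([\beta]f))\geq\chi+Q\deg N+\kappa(c)$$
for almost all $\beta$, and we conclude by lemma \ref{count}.
\end{proof}

\section{Bounds}

Throughout this section, $m\geq1$ is arbitrary and $f$ is a nondegenerate function written as
\begin{equation}\label{f}
f=f_0+pf_1+\dots+p^ef_e,\qquad f_j\in\Gamma_m\Bigl(\sum_in_{ij}P_i\Bigr),\quad n_{ij}\geq0 .
\end{equation}
A lift extends to $\KK\otimes R_m$. If it is adapted, it stays so with the same parameters, since $t_x$ is still a local parameter at the points above $x$.

\begin{lemma}\label{sum}
Let $s$ be adapted at every point, with $\gamma_x=0$ for $x\notin S$. Suppose that $w_i\geq\max_jp^{e-j}n_{ij}$ and $(p-1)w_i\geq Q\gamma_{P_i}$ for all $i$. Then
$$|\Sigma_m(s,f)|\leq\Bigl(\sum_iw_i\deg P_i+\chi+\kappa(c)\Bigr)q^{m/2}.$$
\end{lemma}

\begin{proof}
By \eqref{adapt} and proposition \ref{upper}, we have $\rp_{P_i}(s(f))\leq w_i+c_{P_i}$, and $\rp_x(s(f))\leq c_x$ for $x\notin S$. Moreover $s$ is regular at every $x\notin S$ with $c_x=0$. Apply \eqref{weil} over $k_m$, with $Y=U_s$.
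\end{proof}

Let $B(s,N)$ be the least $B\geq0$ such that $|\Sigma_m(s,f)|\leq Bq^{m/2}$ for all $m$ and all $f$ as in \eqref{f} with $n_{ij}\leq p^jn_i$. These include all nondegenerate $f\in\Gamma_m(N)$. Our main result determines the minimum of $B(s,N)$ over all lifts.

\begin{theorem}\label{main}
Let $N=\sum n_iP_i$, with all $n_i\geq1$.

i) If $(p-1)\deg N\geq4g-3+\deg S$, there is a lift $s$ with
$$B(s,N)\leq p^{l-1}\Bigl(2g-2+\sum_{i=1}^r(n_i+1)\deg P_i\Bigr)+\eps .$$

ii) If $\deg N\geq2g+1$ and no $n_i$ is divisible by $p$, the opposite inequality holds for every lift $s$. More precisely, there is a nondegenerate $f\in\Gamma_m(N)$, for some $m$, such that $\limsup_{n\to\infty}q^{-mn/2}|\Sigma_{mn}(s,f)|$ is at least the right-hand side.
\end{theorem}

\begin{proof}
The right-hand side is $Q(\chi+\deg N)+\eps$. For i), choose $h$ with $z(h)=\eps$. Take $c_x=\ell_x(h\omega_x)$, $c'_x=c_x/p$, $\gamma_{P_i}=(p-1)n_i$, and $\gamma_x=0$ for $x\notin S$. Then $\Delta\geq(p-1)N$. So $\deg\Delta\geq\chi+2g-1$, and if $g=0$ we also have $\deg\Delta\geq\deg S>\chi$. Proposition \ref{glue} provides an adapted lift. Lemma \ref{sum} with $w_i=Qn_i$, together with lemma \ref{count}, gives the bound.

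Assertion ii) follows from proposition \ref{lower} and \eqref{limsup}.
\end{proof}

The lower bound in ii) is not affected if the points outside $U_s$ are lifted in any way. With the explicit splittings of section 2, the condition on $N$ in i) can be weakened, and usually removed.

\begin{theorem}\label{uniform}
Let $\eps'$ be any of the upper bounds for $\eps$ supplied by theorem \ref{eps} i), ii) or iii). For odd $p$ we also allow $\eps'=0$ once $k$ has been enlarged as in iv). If $p$ is odd and $p^l\neq9$, set $g_1=\dots=g_r=0$. Otherwise let $G=\sum g_iP_i$ be any effective divisor of degree at least $2g-1$.

Then there is a lift $s$, with $U_k\setminus U_s$ of degree at most $\chi+1$, such that for all $m$ and all $f$ as in \eqref{f}
$$|\Sigma_m(s,f)|\leq\Bigl(\sum_{i=1}^rw_i\deg P_i+p^{l-1}(2g-2+\deg S)+\eps'\Bigr)q^{m/2},$$
where
$$w_i=\max\Bigl(\max_{0\leq j\leq l-1}p^{l-1-j}n_{ij},\ \frac{p^{l-1}g_i}{p-1}\Bigr).$$
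\end{theorem}

\begin{proof}
Let $h$ and $Z$ be given by theorem \ref{eps}. Put $\gamma_{P_i}=g_i$, and $\gamma_x=0$ for $x\notin S$. Outside the support of $Z^+$ take $c_x=c'_x=0$. At a point of multiplicity $\nu\geq1$ in $Z^+$, take the following values.
$$\begin{array}{l|c|c}
 & c_x & c'_x\\ \hline
\text{type I},\ x\in S & (Q-1)\nu & (Q/p-1)\nu\\
\text{type I},\ x\notin S & (Q-1)\nu-1 & \max(0,(Q/p-1)\nu-1)\\
\text{type II},\ x\in S & Q\nu & Q\nu/p\\
\text{type II},\ x\notin S & Q\nu-1 & Q\nu/p-1
\end{array}$$
In type I these are the exact values of $\ell_x(h\omega_x)$ and $\ell_x(\Ca h\omega_x)$, since $\Ca h=h_1^{e-1}$. Thus $\kappa(c)=(Q-1)\chi+z(h)$. In type II they are upper bounds, by the inequality for $\dv h$ and because $c'_x=\lfloor c_x/p\rfloor$. There $\kappa(c)=Q\chi$. In both cases $\chi+\kappa(c)\leq Q\chi+\eps'$.

The table gives $\rho_x=(p-1)\nu+\gamma_x$, with one exception: in type I with $e=1$ and $x\notin S$, we have $\rho_x=(p-1)\nu-1\geq(p-2)\nu$. Note also that $\deg Z^+\geq\max(\chi,0)$.

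If $p$ is odd and $p^l\neq9$, it follows that $\Delta\geq2Z^+$. As $\chi\geq2g-1$, the degree condition of proposition \ref{glue} holds. In the other cases $\Delta\geq Z^++G$, and the condition holds again, unless $Q=2$ and $h$ is of type I. Apart from this last case, lemma \ref{sum} finishes the proof.

In the last case, set $\gamma_x=1$ at the points of $Z^+$ outside $S$. This restores $\Delta\geq Z^++G$. At such a point, $h\omega_x$ has a pole and differs from $\bar t_xd\bar t_x$ by an exact form, so $c_x$ is odd. Proposition \ref{upper} gives $\rp_x(s(f))\leq c_x+1$. But $s(f)$ has length two and its first component is regular at $x$, so $\rp_x(s(f))$ is zero or odd. Hence $\rp_x(s(f))\leq c_x$, and the proof of lemma \ref{sum} applies unchanged.
\end{proof}

In particular, when $p=2$ or $p^l=9$, we get $B(s,N)\leq Q(\chi+\deg N)+\eps'$ as soon as $(p-1)\deg N\geq2g-1$, by taking $G=(p-1)N$.

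When the last terms of \eqref{f} have much larger poles than the first, a lift with no poles on $U_k$ can be preferable. For these lifts we have the following result.

\begin{theorem}\label{regular}
Let $E=\sum u_iP_i$ be effective, of degree at least $p\chi+\max(0,2g-1)$. There is a lift with $U_s=U_k$ such that for all $m$ and all $f$ as in \eqref{f}
$$|\Sigma_m(s,f)|\leq\Bigl(2g-2+\sum_{i=1}^r(a_i+1)\deg P_i\Bigr)q^{m/2},$$
where $a_i=\max\bigl(\max_{0\leq j\leq l-2}p^{l-1-j}(n_{ij}+u_i/p),\ n_{i,l-1}\bigr)$.
\end{theorem}

\begin{proof}
Take the lift of proposition \ref{glue2}. Apply proposition \ref{upper} to $p^js(f_j)$ for $j<e$, and note that $p^es(f_e)\equiv V^e[\bar f_e]$ modulo the image of $\wp$. Then use \eqref{weil}.
\end{proof}

Let $\sum v_iP_i$ be the divisor of degree $2g-2+\lceil(2g-1)/p\rceil$ used in \cite[theorem 5.1]{bl}. The choice $u_i=p(1+v_i)$ gives that theorem without its terms $p^{l-2-j}(n_{ij}+1+v_{0i}+2v_i)$, which depend on a projective embedding.

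We end with two examples. The first shows that lifts regular on $U_k$ do not reach the optimal constant.

\begin{example}
Let $X$ be a supersingular elliptic curve and $S$ its origin $P$, and suppose $U_k(k)\neq\emptyset$. Then $\eps\leq\chi=1$. Let $\omega$ be an invariant differential, and let $s$ be regular on $U_k$. Then $\eta=h_s\omega$ is regular on $U_k$. Since $\Ca^e\eta=\omega$ and $\Ca$ kills holomorphic forms, $\Ca^{e-1}\eta$ has a pole at $P$. This pole is not simple, by the residue theorem. Hence $\ell_P(\eta)\geq p^{e-1}$ and $z(h_s)\geq p^{l-2}+1$. By proposition \ref{lower}, such a lift misses the optimal constant by at least $p^{l-2}$.
\end{example}

The second shows that $G$ cannot be dropped from theorem \ref{uniform} when $p^l=4$. We do not know whether it is needed for $p^l=9$, or for $p=2$ and $l\geq3$.

\begin{example}
Let $R=\mathbb Z/4$, and let $C_0$ be the smooth plane quartic $y^3+xy+x^4+1=0$. Let $S=P$ be its point at infinity, with parameter $x/y$. Here $g=3$ and $\chi=5$. On $X$, the functions $x$, $y$ and $w=y^2+x$ have poles of orders $3$, $4$ and $8$ at $P$. The form $\omega=dx/w=dy/y$ has divisor $4P$, and
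$$\Ca\omega=\omega,\qquad\Ca(x\omega)=y\omega,\qquad\Ca(y\omega)=0 .$$
The divisor $\frac12\dv y$ has order two, so theorem \ref{eps} i) applies. By the proof of theorem \ref{eps} iv), the splitting which fixes $\omega$ is the only one with $z=0$. It has no pole on $U_k$.

Let $\partial$ be the derivation of $K$ with $\partial x=x^3y$. Let $C_1$ be the curve obtained from $C_0$ by replacing $\OO_{C_0,P}$ and its parameter with their images under the automorphism $1+2\partial$ of $\KK$. The two curves have the same open set $U$. The functions $x_0=x$ on $C_0$ and $x_1=x+2x^3y$ on $C_1$ lie in the respective modules $\Gamma_1(3P)$.

We claim that on at least one of the two curves, no lift satisfies $B(s,nP)\leq2(5+n)$ for both $n=3$ and $n=7$. Suppose that $s_0$ and $s_1$ are such lifts. Proposition \ref{lower} with $N=7P$ gives $z(h_{s_i})=0$, so $h_{s_0}=h_{s_1}$. Moreover $s_i$ is regular on $U_k$. Otherwise, by lemmas \ref{etale} and \ref{generic}, the vector $s_i([\beta]f)$ in the proof of that proposition would ramify at one more point, and the bound would fail.

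It follows, as in the proof of proposition \ref{glue}, that $s_1(x)-s_0(x)=2[wb]$ with $b$ regular on $U_k$. Hence
$$s_1(x_1)-s_0(x_0)=2[\xi],\qquad\xi=x^3y+wb .$$
By \eqref{limsup}, the bound for $n=3$ gives $\rp_P([\beta]s_i(x_i))\leq11$ for all $\beta$. So $\rp_P(V[\beta\xi])\leq11$ for all $\beta$, and $\ell_P(d\xi)\leq11$ by lemma \ref{generic}. Since $v_P(x/w^2)=13$, integration by parts gives
$$0=\Res_P\frac{x\,d\xi}{w^2}=\Res_P\frac{\xi\,dx}{w^2}=\Res_P\frac{x^3y\,\omega}{w}+\Res_P(b\,\omega).$$
The last residue vanishes by the residue theorem. The form $x^3y\,\omega/w$ has a simple pole at $P$, so its residue is nonzero. This contradiction proves the claim.
\end{example}

\end{document}
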